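\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Horn}{Horn}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
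\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The rank of a Horn system at an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the holonomic rank of Horn hypergeometric systems in any number
of variables, with no condition on the parameters. In two variables, the
generic formula of Dickenstein, Matusevich and Sadykov holds outside an
explicit finite set of hyperplanes, on which the rank is infinite. In three
variables finite rank jumps appear, and the rank can exceed the product of
the orders. The largest finite rank of a Horn system of bounded order is
doubly exponential in the number of variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ordinary hypergeometric equation of order $d$ has $d$ independent
solutions, whatever its parameters may be. In several variables the count is
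more delicate. Appell's $F_1$ and Horn's $G_3$ each satisfy two equations of
order two, yet the two systems have ranks $3$ and $4$. Dickenstein,
Matusevich and Sadykov \cite{DMS} explained this by a formula for the rank of
a nonconfluent bivariate Horn system with generic parameters.

Here is a system in three variables that behaves in a new way. With
$\theta_i=y_i\partial/\partial y_i$ and $t=\theta_1+2\theta_2+2\theta_3$, it reads
\begin{align*}
\big(t(\theta_1+\theta_2)+y_1(\alpha-t)\theta_1\big)f&=0,\\
\big(t(t-1)(\theta_1+\theta_2)-y_2(\alpha-t)(\alpha-t-1)(\gamma-\theta_2)\big)f&=0,\\
\big(t(t-1)-y_3(\alpha-t)(\alpha-t-1)\big)f&=0.
\end{align*}
Its generic rank is $2$. For $\alpha=2$ and $\gamma\notin\Z$ it acquires the
solution $y_3^{1/2}$, and its rank is $3$. Our first aim is a formula that
gives the rank of every Horn system, confluent or not, at every parameter
(Theorem~\ref{thm:main}). We then show that a finite jump of this kind never
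occurs in two variables (Theorem~\ref{thm:two}), while in many variables
finite ranks can be doubly exponential (Theorem~\ref{thm:growth}).

The closest earlier work is that of Dickenstein, Matusevich and Miller
\cite{DMM}. In any number of variables, they decide when the rank is finite,
compute its generic value, and describe by local cohomology the parameters at
which this value is exceeded. They do not compute the rank at those
parameters. Holonomicity over the Weyl algebra, which is a stronger property
than finite rank and is not our subject, is studied in \cite{BMW1,BMW2}. For
$A$-hypergeometric systems, rank jumps were located in \cite{MMW} and computed
by Berkesch \cite{Ber}.

We borrow several ideas. The lattice graphs and the toral/Andean dichotomy
come from \cite{DMM,DMM2}, and counting logarithmic series is the method of
\cite{SST}. Stienstra \cite{Sti} used Stanley--Reisner rings for resonant
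$A$-hypergeometric series. Okuyama \cite{Oku} recently expressed the number of
formal logarithmic solutions of an $A$-hypergeometric system as the length of
a coefficient module; the module in Section~\ref{sec:series} is its analogue
for Horn systems. Our balancing condition is modelled on the Minkowski weights
of Fulton and Sturmfels \cite{FS}. The repeated squaring in
Section~\ref{sec:growth} goes back to Lipton \cite{Lip} and to Mayr and Meyer
\cite{MM}. The added difficulty here is to use only linearly independent moves
and to keep the rank finite.

\section{Horn systems and their cells}

Let $B$ be any integer $n\times m$ matrix of rank $m$, with rows $b_j$ and
columns $b^{(i)}$, and let $c\in\C^n$. Put $\ell_j(s)=b_j\cdot s+c_j$ and
$\ell=(\ell_1,\dots,\ell_n)$. For $a\in\N^n$ write
$[x]_a=\prod_j\prod_{l=0}^{a_j-1}(x_j-l)$. As in \cite{DMS}, $\Horn(B,c)$ is
the left ideal of the Weyl algebra $D_m$ generated by
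\[
H_i=[\ell(\theta)]_{b^{(i)}_+}-y_i\,[\ell(\theta)]_{b^{(i)}_-},
\qquad i=1,\dots,m,
\]
where $\pm$ denote positive and negative parts. Its \emph{rank} is the
dimension of $\C(y)\otimes_{\C[y]}D_m/\Horn(B,c)$ over $\C(y)$. When finite,
this is the number of independent holomorphic solutions near a general point.
Let $d_i$ be the order of $H_i$. We call $B$ \emph{nonconfluent} if
$\sum_jb_j=0$. The \emph{lattice basis ideal} is
\[
I=\big\langle z^{b^{(i)}_+}-z^{b^{(i)}_-}: i=1,\dots,m\big\rangle
\subseteq\C[z_1,\dots,z_n].
\]

For $J\subseteq\{1,\dots,n\}$, a subscript $J$ selects the rows or coordinates
in $J$. We say that $J$ \emph{spans} if $B_J$ has rank $m$. Let
$\Rel(J)=\{\lambda\in\C^J:\sum_j\lambda_jb_j=0\}$, viewed inside $\C^n$.

A nonzero $u\in\Z^m$ is \emph{extreme} if it is orthogonal to $m-1$
independent rows of $B$. Fix $w\in\R^m$, with coordinates linearly independent
over $\Q$, such that
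\begin{equation}\label{eq:w}
w\cdot u>0\ \Longrightarrow\ \textstyle\sum_jb_j\cdot u\ge0
\qquad\text{for all extreme }u.
\end{equation}
There are finitely many extreme directions, so \eqref{eq:w} holds for $w$ near
$\sum_jb_j$. It is automatic if $B$ is nonconfluent. For $s\in\C^m$ we write
$w(s)=w\cdot\operatorname{Re}s$.

\begin{definition}
Let $G_J$ be the graph with vertex set $\{s\in\C^m:\ell_J(s)\in\N^J\}$, in
which two vertices are adjacent if they differ by a standard basis vector
$e_i$. A \emph{cell} is a pair $(J,C)$, where $C$ is a connected component of
$G_J$ on which $w$ is bounded below. For $j\in J$, let $C^j$ be the component
of $G_{J\setminus j}$ containing $C$.

A finitely supported complex function $f$ on the set of cells, extended by
zero to the other pairs, is \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{j\in J}\lambda_j\,f(J\setminus j,C^j)=0
\quad\text{for all cells $(J,C)$ and all $\lambda\in\Rel(J)$.}
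\end{equation}
The balanced functions form a vector space $\cW(B,c)$.
\end{definition}

We can now state our rank formula, which is proved in Section~\ref{sec:rank}.

\begin{theorem}\label{thm:main}
For every $B$ and every $c\in\C^n$,
\[
\rank\Horn(B,c)=\dim\cW(B,c).
\]
Both sides are finite exactly when there are finitely many cells. In that case
the rank is the number of cells minus the rank of the linear system
\eqref{eq:bal}.
\end{theorem}

Let $r(B)$ be the number of cells for which $B_J$ is square and invertible. A
change of $c$ only translates the graphs concerned, so $r(B)$ does not depend
on $c$.

\begin{theorem}\label{thm:ci}
Suppose that $\Horn(B,c)$ has finite rank. Then $r(B)$ is the rank at a very
general parameter, and $\rank\Horn(B,c)\ge r(B)$. If $I$ has codimension $m$,
then $\rank\Horn(B,c)=r(B)$.
\end{theorem}

That the generic rank is minimal is known from \cite{DMM}. The last assertion
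was obtained in \cite[Section 12]{DMS} for $m=2$, provided that no two
dependent rows lie in opposite open quadrants. Without that proviso, it lets
us remove the genericity hypothesis from the rank formula of \cite{DMS}. For
$m=2$, call two rows \emph{opposite} if $b_i=\alpha v$ and $b_j=-\beta v$,
where $v\in\Z^2$ is primitive and $\alpha,\beta$ are positive integers.

\begin{theorem}\label{thm:two}
Let $m=2$ and let $B$ be nonconfluent. The rank of $\Horn(B,c)$ is infinite if
some opposite pair satisfies
\begin{equation}\label{eq:bad}
\beta c_i+\alpha c_j\in\big\{\beta a+\alpha a':\ a,a'\in\N,\
\lfloor a/\alpha\rfloor+\lfloor a'/\beta\rfloor\le|v_1|+|v_2|-2\big\}.
\end{equation}
For every other $c$,
\[
\rank\Horn(B,c)=d_1d_2-\sum\alpha\beta\,|v_1v_2|,
\]
the sum being over the unordered opposite pairs.
\end{theorem}

In particular a finite rank is at most $d_1d_2$. No bound of this shape
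survives in higher dimension.

\begin{theorem}\label{thm:growth}
There is an absolute constant $\kappa$ such that, for all $d\ge8$ and $k\ge1$,
some nonconfluent Horn system in at most $\kappa k$ variables, with all orders
at most $d$, has finite rank at least $d^{\,2^k}$.
\end{theorem}

By Grigoriev's weak B\'ezout inequality \cite{Gri}, a left ideal of finite rank
in $D_m$ generated in order at most $d$, where $d\ge2$, has rank at most
$d^{\,2^{O(m)}}$. So Theorem~\ref{thm:growth} is optimal up to the value
of~$\kappa$.

\section{A family of rank jumps in three variables}

Before the proofs, we apply Theorem~\ref{thm:main} to an example. For
$a,k\ge1$ let
\[
B=\begin{pmatrix}1&k&k\\-1&-k&-k\\a&1&0\\-a&0&0\\0&-1&0\end{pmatrix},
\qquad c_1+c_2=k,\quad c_3+c_4+c_5\notin\Z .
\]

\begin{proposition}
Here $r(B)=ak$ and $\rank\Horn(B,c)=ak+a^2\binom k2$.
\end{proposition}

\begin{proof}
Take $w_1,w_2<0<w_3$, so that the steps $e_1,e_2,-e_3$ lower $w$. Let $(J,C)$
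be a cell. Then $1\in J$, since otherwise the step $-e_3$ is always possible.
Also $4\in J$, since otherwise $e_1$ or $-e_3$ is always possible.

Suppose $5\notin J$. Then $2\in J$, or else $e_2$ is always possible. Moreover
$0<\ell_1<k$ on $C$, or else we could alternate $e_2$ and $-e_3$ forever. This
forces $3\in J$, and $C$ is a segment in the direction $e_1$, with $\ell_3<a$
at its first point and $\ell_4<a$ at its last. These two values and the range
of $\ell_1$ can be chosen freely, giving $a^2\binom k2$ cells. They impose no
balancing condition.

Suppose $5\in J$. Then $3\notin J$, so $J$ is $\{1,4,5\}$ or $\{1,2,4,5\}$. In
both graphs, every vertex is connected to one with $\ell_1<k$, $\ell_4<a$ and
$\ell_5=0$. Indeed, use $-e_1$ to reach $\ell_1=0$, then $e_2$ and $-e_3$ to
reach $\ell_5=0$, and then $e_1$ and $-e_3$. These $ak$ points are distinct
modulo $\Z^3$. Since $w$ is a positive combination of $b_1,b_4,b_5$, each graph
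contributes $ak$ cells. The relation $b_1+b_2=0$ says exactly that a balanced
function vanishes on those with $J=\{1,4,5\}$.
\end{proof}

The case $a=1$, $k=2$ is the system of the introduction. For $a=k=d-1$ the
orders are $d,d,d-1$, while the rank is asymptotic to $d^4/2$. Note that these
jumps occur in codimension one, whereas for $A$-hypergeometric systems they
occur in codimension at least two \cite{MMW}.

\section{Preliminaries on lattice graphs}

Translation by $u\in\Z^m$ maps $G_J$ into itself if $B_Ju\ge0$. Hence, for a
component $C$ of $G_J$,
\begin{equation}\label{eq:shift}
s,\ s+u\in C\ \text{ and }\ B_Ju\ge0\quad\Longrightarrow\quad C+u\subseteq C.
\end{equation}
Any infinite sequence $s_k$ in $G_J$ has a subsequence along which $\ell_j$ is
constant for $j$ in some $J'\subseteq J$, and tends to infinity for
$j\in J\setminus J'$. We call such a subsequence \emph{of type $J'$}. For a
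sequence of this type, a finite path in $G_{J'}$ starting at $s_1$ lies in
$G_J$ after translation by $s_k-s_1$, if $k$ is large.

\begin{lemma}\label{lem:proper}
If $(J,C)$ is a cell, then $\{s\in C:w(s)\le t\}$ is finite for all $t$.
\end{lemma}

\begin{proof}
Otherwise this set contains a sequence of distinct points $s_k$ of some type
$J'$. Let $C'\supseteq C$ be the component of $G_{J'}$, and let $\Lambda$ be
its stabilizer in $\ker_\Z B_{J'}$. By \eqref{eq:shift}, $s_k-s_1\in\Lambda$. A
limit of the directions of these vectors is a nonzero point of the rational
cone $\{u\in\R\Lambda:B_Ju\ge0\}$ at which $w\le0$. As $w$ vanishes on no
nonzero lattice vector, some generator $u\in\Lambda$ of this cone has
$w\cdot u<0$. Translating a path from $s_1$ to $s_1+u$ shows that
$s_k+u\in C$ for large $k$. Then $C+u\subseteq C$, so $w$ is unbounded below
on $C$.
\end{proof}

Adapting the terminology of \cite{DMM}, we call a component $C$ of $G_J$
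\emph{Andean} if $\ell_J(C)$ is finite and the stabilizer of $C$ in
$\ker_\Z B_J$ has infinite index.

\begin{lemma}\label{lem:cells}
Suppose that $J$ spans for every cell $(J,C)$. Then there are finitely many
cells, and no $G_J$ has an Andean component.
\end{lemma}

\begin{proof}
If infinitely many cells share the same $J$, their $w$-minimal points contain a
sequence $s_k$ of some type $J'$. These points are distinct, so $J'$ does not
span. By translation of paths, $s_1$ is $w$-minimal in its component of
$G_{J'}$. This contradicts the hypothesis.

Next, the pointed cone $\{u:Bu\ge0\}$ is generated by extreme vectors, and $w$
is positive on them by \eqref{eq:w}. So $w$ is a nonnegative combination of the
rows of $B$. Let $C\subseteq G_J$ be Andean with stabilizer $\Lambda$. By
\eqref{eq:shift}, $C$ is a finite union of cosets of $\Lambda$. By
Carath\'eodory's theorem, $w|_\Lambda=\sum_{j\in\sigma}t_jb_j|_\Lambda$ with
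$t_j>0$ and the $b_j|_\Lambda$ independent. After translating $C$ by a vector
in $\C\Lambda$, we may assume that $\ell_\sigma(s)=0$ for some $s\in C$. The
component of $s$ in $G_{J\cup\sigma}$ lies in $C$, so $w$ is bounded below on
it. But $B_{J\cup\sigma}$ has rank at most $\rank B_J+\rank\Lambda<m$, a
contradiction.
\end{proof}

\section{Logarithmic series solutions of the Horn system}\label{sec:series}

Let $K$ be the field of formal series $\sum_{u\in\Z^m}a_uy^u$ having finitely
many terms with $w\cdot u\le t$ for each $t$. Let $O$ be its valuation ring,
which consists of the series supported on $w\cdot u\ge0$. Put
\[
\cD=K\langle\theta_1,\dots,\theta_m\rangle,\qquad V=\cD/\textstyle\sum_i\cD H_i .
\]
Since $K\supseteq\C(y)$, the rank of $\Horn(B,c)$ is $\dim_KV$. For a coset
$\gamma=s+\Z^m$ put $\cF_\gamma=y^sK[\log y]$, and let
$\cF=\bigoplus_\gamma\cF_\gamma$. The solutions in $\cF$ form the space
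$\Hom_\cD(V,\cF)$.

Let $N(s)=\{j:\ell_j(s)\in\Z_{<0}\}$; we identify sets with their indicator
vectors. Define units $U_s\in\C[[\xi_1,\dots,\xi_n]]$ by
\[
\prod_j\Gamma(\ell_j(s)+\xi_j+1)^{-1}=\xi^{N(s)}U_s ,
\]
and let $\xi_j$ act on $\C[\log y]$ as $b_j\cdot\partial/\partial\log y$. Every
element of $\cF_\gamma$ can be written uniquely as
$\sum_{s\in\gamma}y^sU_sq_s$ with $q_s\in\C[\log y]$.

\begin{lemma}\label{lem:rec}
This series is a solution if and only if
\begin{equation}\label{eq:rec}
\xi^{N(s)\setminus N(s')}q_{s'}=\xi^{N(s')\setminus N(s)}q_s
\qquad\text{whenever } s'=s+e_i .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $y^{s'}$ in its image under $H_i$ is
$QU_{s'}q_{s'}-PU_sq_s$, where $Q=[\ell(s')+\xi]_{b^{(i)}_+}$ and
$P=[\ell(s)+\xi]_{b^{(i)}_-}$. Inspecting the factors, we find
$Q=\xi^{N(s)\setminus N(s')}Q^*$ and $P=\xi^{N(s')\setminus N(s)}P^*$ with
$Q^*,P^*$ units. The functional equation of $\Gamma$ gives
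$Q\xi^{N(s')}U_{s'}=P\xi^{N(s)}U_s$. Hence $Q^*U_{s'}=P^*U_s$, and we cancel
this unit.
\end{proof}

\begin{lemma}\label{lem:lower}
For each $J$, the number of cells $(J,C)$ is at most $\dim\cW(B,c)$. If there
is a cell for which $J$ does not span, then the number of cells,
$\dim\cW(B,c)$ and $\dim_KV$ are all infinite.
\end{lemma}

\begin{proof}
Given a cell $(J,C)$, choose $s\in C$ with $J'=\{j:\ell_j(s)\in\N\}$ maximal,
and let $C'\subseteq C$ be the component of $s$ in $G_{J'}$. No $\ell_j$ with
$j\notin J'$ takes a value in $\N$ on $C'$. So the value at the cell $(J',C')$
does not occur in \eqref{eq:bal}, and the indicator function of this cell is
balanced. This proves the first claim.

Setting $q=1$ on $C'$ and $q=0$ elsewhere solves \eqref{eq:rec}, because at a
neighbor of $C'$ outside $C'$ some $\ell_j$ with $j\in J'$ is negative. By
Lemma~\ref{lem:proper} we obtain a nonzero map $V\to y^sK$.

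If $J$ does not span, translating $C$ by $\ker_\C B_J$ gives cells in
infinitely many cosets of $\Z^m$. The simple $\cD$-modules $y^sK$ of distinct
cosets are not isomorphic, so $V$ has infinite length.
\end{proof}

\begin{proposition}\label{prop:series}
If $J$ spans for every cell, then $\Hom_\cD(V,\cF)\cong\cW(B,c)$.
\end{proposition}

\begin{proof}
Both spaces split over the cosets $\gamma$. Fix one, let $T$ be the set of $j$
for which $\ell_j$ is integral on $\gamma$, and put $S=\C[\xi_j:j\in T]$. Let
$\cN'$ be the $\N^T$-graded $S$-module with a generator of degree $N(s)$ for
each $s\in\gamma$, and with relations \eqref{eq:rec}.

In degree $a$, the generators that contribute are the vertices of
$G_{T\setminus\supp a}$ in $\gamma$, and the relations identify adjacent ones.
So $\cN'_a$ has a basis $e_{a,C}$ indexed by the components $C\subseteq\gamma$
of this graph, and $\xi_je_{a,C}=e_{a+e_j,C'}$ with $C'\supseteq C$. The
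$e_{a,C}$ for which $w$ is unbounded below on $C$ span a submodule. Let $\cN$
be the quotient.

A solution in $\cF_\gamma$ defines an $S$-linear map $\cN'\to\C[\log y]$. It
factors through $\cN$, since a component on which $w$ is unbounded below
contains a point with $q_s=0$. Conversely, a map $\cN\to\C[\log y]$ gives a
family $q_s$ that takes finitely many values and is supported on finitely many
cells (Lemma~\ref{lem:cells}). By Lemma~\ref{lem:proper} it defines a solution
in $\cF_\gamma$.

If $\gamma$ contains no cell, then $\cN=0$ and we are done. Otherwise $T$
spans. Let $\Theta\subseteq S$ be generated by the forms
$\sum\lambda_j\xi_j$ with $\lambda\in\Rel(T)$. Then $S/\Theta$ is the ring of
operators with constant coefficients on $\C[\log y]$. If the graded module
$\cN/\Theta\cN$ is finite dimensional, evaluation at $\log y=0$ therefore
identifies $\Hom_S(\cN,\C[\log y])$ with its dual.

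To compute $\cN/\Theta\cN$, write $e_{J,C}$ for the basis vector of the cell
$(J,C)$ in the squarefree degree $T\setminus J$. The Koszul complex of these
linear forms on $\cN$ has a subcomplex
\[
\bigoplus_{(J,C)}e_{J,C}\otimes{\textstyle\bigwedge^\bullet}\Rel(J)
\ \subseteq\ \cN\otimes{\textstyle\bigwedge^\bullet}\Rel(T),
\]
because contraction with the $j$-th coordinate maps $\bigwedge\Rel(J)$ into
$\bigwedge\Rel(J\setminus j)$, and is zero for $j\notin J$. Filter both
complexes by the size of the support of the degree in $\cN$. In the associated
graded of the larger one, the summand of $(J,C)$ is the Koszul complex over
$\C[\xi_j:j\in T\setminus J]$ of the projection
$\Rel(T)\to\C^{T\setminus J}$. This projection is onto, since $J$ spans, and
its kernel is $\Rel(J)$. So that summand has homology
$e_{J,C}\otimes\bigwedge\Rel(J)$, and the inclusion is a quasi-isomorphism.

In homological degree zero, this says that $\cN/\Theta\cN$ is the span of the
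$e_{J,C}$ modulo the vectors $\sum_j\lambda_je_{J\setminus j,C^j}$, for
$\lambda\in\Rel(J)$. It is finite dimensional, and its dual is the space of
balanced functions on the cells in $\gamma$.
\end{proof}

\section{Filtrations and holonomic ranks}\label{sec:rank}

It remains to show that the series in $\cF$ account for the whole rank. For
later use we let the parameter vary. Choose an affine subspace
$\Pi\subseteq\C^n$ through $c$, complementary to the column space of $B$. Let
$\tilde c$ be the vector of coordinate functions on $\Pi$, and put
$\tilde\ell=B\theta+\tilde c$. Using $\tilde\ell$ in the operators $H_i$, we
obtain a module $\tilde V$ over $\tilde\cD=\cD\otimes\C[\Pi]$ whose fiber at
$c$ is $V$.

\begin{proposition}\label{prop:filt}
Suppose that, at the parameter $c$, no $G_J$ has an Andean component.
\begin{enumerate}
\item There is $h\in\C[\Pi]$ with $h(c)\ne0$ such that $\tilde V[1/h]$ is
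finitely generated over $K[\Pi][1/h]$.
\item $V$ has a finite $K$-basis in which all $\theta_i$ have matrices over $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in\N^n$, let $v_a\in\tilde V$ be the class of $[\tilde\ell]_a$. Then
$v_{a+e_j}=(\tilde\ell_j-a_j)v_a$. Multiplying $H_i$ on the left by
$[\tilde\ell-b^{(i)}_+]_{a-b^{(i)}_-}$ gives $v_{a+b^{(i)}}=y_iv_a$ whenever
both indices are in $\N^n$. Thus $v_{a+Bu}=y^uv_a$ if $a$ and $a+Bu$ are
\emph{linked}, that is, joined in $\N^n$ by steps $\pm b^{(i)}$.

Call $E\subseteq\N^n$ \emph{closed} if it is stable under linking and
$E+\N^n=E$. Let $\tilde V_E$ be the submodule generated by the $v_a$ with
$a\in E$. If $E\ne\N^n$, an associated prime of the corresponding monomial
ideal provides $a$ and $J$ such that, for $a'\in\N^n$,
\[
a+a'\in E\iff a'_J\ne0 .
\]
This persists when we enlarge the coordinates of $a$ outside $J$. Let $E'$ be
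the smallest closed set containing $E$ and $a$. Then $\tilde V_{E'}/\tilde V_E$
is generated by the class $v$ of $v_a$, and
\begin{equation}\label{eq:lin}
(\tilde\ell_j-a_j)v=0\qquad(j\in J).
\end{equation}
We claim that, once $a$ is large outside $J$, one of the following holds:
\begin{itemize}
\item[(a)] $v$ is killed by an element of $\C[\Pi]$ that is nonzero at $c$;
\item[(b)] $O[\Pi]\langle\theta\rangle v$ is finitely generated over $O[\Pi]$.
\end{itemize}

If $\ell_J(s)=a_J$ has no solution, some $\lambda\in\Rel(J)$ has
$\lambda\cdot(c-a)\ne0$, and \eqref{eq:lin} gives (a). Otherwise let $C$ be the
component of a solution $s$ in $G_J$. If $s+u\in C$, then $a$ and $a+Bu$ are
linked once $a$ is large outside $J$. If $\ell_J(C)$ were infinite, Dickson's
lemma and \eqref{eq:shift} would give such a $u$ with $0\ne B_Ju\ge0$. Then
$a+Bu\in E$, and hence $a\in E$, which is false.

So $\ell_J(C)$ is finite. Since $C$ is not Andean, each of the finitely many
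extreme directions in $\ker B_J$ on which $w$ is positive contains a lattice
vector $u$ with $s+u\in C$. For large $a$, the points $a+(Bu)_-$ and
$a+(Bu)_+$ are linked, so that
\begin{equation}\label{eq:ext}
\big([\tilde\ell-a]_{(Bu)_+}-y^u[\tilde\ell-a]_{(Bu)_-}\big)v=0 .
\end{equation}
By \eqref{eq:w}, the order of the first term is at least that of the second.
Modulo the maximal ideal of $O$, the principal symbols of \eqref{eq:lin} and
\eqref{eq:ext} are therefore the forms $b_j\cdot\zeta$ and
$(B\zeta)^{(Bu)_+}$.

These forms have no common zero $\zeta\ne0$. Indeed, if $B_J\zeta=0$, the rows
vanishing at $\zeta$ include those in $J$ and do not span. So one of our
vectors $u$ is orthogonal to all of them, and $(B\zeta)^{(Bu)_+}\ne0$. By
Nakayama's lemma, the ideal generated by the symbols in $O[\zeta]$ contains all
forms of some degree. Induction on the order now gives (b).

Starting from $E=\emptyset$, we reach $\N^n$ in finitely many such steps, by
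Dickson's lemma. This proves (1). The induced filtration of $V$ has quotients
that are spanned by finitely generated $\theta$-stable $O$-modules. These
modules are free, as $O$ is a valuation ring. Lifting their bases makes the
matrices of the $\theta_i$ block triangular, with diagonal blocks over $O$.
Rescaling the blocks of the basis by monomials $y^u$ gives (2).
\end{proof}

The next lemma is the method of Frobenius; compare \cite[Section 2.5]{SST}.

\begin{lemma}\label{lem:frob}
If $V$ has a basis as in Proposition~\ref{prop:filt}(2), then
$\dim_\C\Hom_\cD(V,\cF)=\dim_KV$.
\end{lemma}

\begin{proof}
We must solve an integrable system $\theta_iF=A_iF$ with $A_i$ over $O$. The
constant terms $A_i^0$ commute, and so do the operators
$\nabla_i\Phi=\theta_i\Phi-A_i\Phi+\Phi A_i^0$. We seek a matrix
$\Phi=\sum_uy^u\Phi_u(\log y)$ with $\Phi_0=1$ and $\nabla_i\Phi=0$. Here $u$
runs over the monoid generated by the exponents of the $A_i$, which has
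finitely many elements below each value of $w$.

Proceed by induction on $w\cdot u$. The equations for $\Phi_u$ have the form
$L_i\Phi_u=R_i$, where
$L_i=\partial/\partial\log y_i+u_i-\operatorname{ad}A_i^0$ and the $R_i$ are
already known. Commutativity of the $\nabla_i$ gives $L_jR_i=L_iR_j$. Work on
one joint generalized eigenspace of the $\operatorname{ad}A_i^0$. If its
eigenvalue is not $u$, some $L_i$ is invertible and preserves degrees, and
$L_i^{-1}R_i$ is a solution. If the eigenvalue is $u$, conjugation by a
polynomial matrix turns $L_i$ into $\partial/\partial\log y_i$, and the
Poincar\'e lemma applies. The second case occurs for finitely many $u$, so the
degrees of the $\Phi_u$ are bounded.

Thus $\Psi=\Phi\exp(\sum_iA_i^0\log y_i)$ is a matrix solution over $\cF$. It
is invertible if we allow unbounded degrees in $\log y$. For any solution $F$,
the vector $\Psi^{-1}F$ is killed by all $\theta_i$, and is therefore constant.
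\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is a cell for which $J$ does not span, apply Lemma~\ref{lem:lower}.
Otherwise, by Lemma~\ref{lem:cells}, there are finitely many cells and no
Andean components. Proposition~\ref{prop:filt}, Lemma~\ref{lem:frob} and
Proposition~\ref{prop:series} then give $\dim_KV=\dim\cW(B,c)<\infty$.
\end{proof}

Along the way we have recovered the finiteness criterion of
\cite[Theorem 6.3]{DMM}, in the form needed below.

\begin{corollary}\label{cor:finite}
The rank is finite if and only if no $G_J$ has an Andean component.
\end{corollary}

\section{Complete intersections and bivariate systems}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
At a very general point of $\Pi$, the graph $G_J$ is empty if the rows of $B_J$
are dependent. Otherwise it is a translate of the graph at $c$. So there are
exactly $r(B)$ cells and no balancing conditions, and the rank is $r(B)$. Hence
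the finitely generated module $\tilde V[1/h]$ of Proposition~\ref{prop:filt}
has generic rank $r(B)$. Its fiber $V$ has dimension at least $r(B)$, with
equality if $\Tor_1^{K[\Pi]}(\tilde V,K_c)=0$, where $K_c$ is the residue field
at $c$.

Assume that $I$ has codimension $m$. The binomials
$T_i=z^{b^{(i)}_+}-y_iz^{b^{(i)}_-}$ then generate an ideal of codimension $m$
in $K[z]$, since over an extension of $K$ we can rescale $z$ to remove the
$y_i$. So the Koszul complex $K[z]\otimes\bigwedge(\eta_1,\dots,\eta_m)$, with
$\eta_i\mapsto T_i$, is acyclic. Define derivations $\delta_j$ of this algebra by
\[
\delta_j|_K=b_j\cdot\theta,\qquad \delta_jz^a=a_jz^a,\qquad
\delta_j\eta_i=(b^{(i)}_+)_j\,\eta_i .
\]
They commute with the differential. Letting $\tilde\ell_j$ act as
$z_j+\delta_j$, we obtain a complex of $\tilde\cD$-modules. If $\eta$ is an
exterior monomial with $\delta_j\eta=\beta_j\eta$, then
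$[\tilde\ell-\beta]_a\eta=z^a\eta$. So the terms of the complex are free, and
$H_i\cdot1=T_i$. It is thus a free resolution of $\tilde V$ of length $m$.

Its fiber $F_\bullet$ at $c$ is a complex of finite free $\cD$-modules. The
homology modules are the $\Tor_i(\tilde V,K_c)$, and they are finite
dimensional over $K$. For any $\cD$-module $W$ of finite dimension over $K$,
the Spencer resolution shows that $\Ext^i_\cD(W,\cD)=0$ for $i<m$. We conclude
as in the acyclicity lemma of \cite{PS}. Suppose that the last nonzero homology
$W=H_q(F_\bullet)$ has $q\ge1$. Then $W$ embeds in the cokernel of
$F_{q+1}\to F_q$, which has a free resolution of length $m-q<m$. By dimension
shifting, every map from $W$ to this cokernel is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $m=2$, the Andean components are the finite components of the $G_J$ with
$\rank B_J=1$. A coset of $\Z^2$ containing one meets $G_J$ in a strip, which is
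cut out by an opposite pair $b_i=\alpha v$, $b_j=-\beta v$. If the strip
contains a point with $\ell_i=a$ and $\ell_j=a'$, then $v\cdot s$ takes
$L=\lfloor a/\alpha\rfloor+\lfloor a'/\beta\rfloor+1$ consecutive values on it.
Such a point exists exactly when $\beta c_i+\alpha c_j=\beta a+\alpha a'$.

After changes of sign and a translation, the strip is
$\{u\in\Z^2:0\le pu_1+qu_2<L\}$, with $p=|v_1|$ and $q=|v_2|$. If $L\ge p+q$,
one of the steps $e_1$, $-e_2$ is always possible, so all components are
infinite. If $L=p+q\ge2$, each component is a doubly infinite path along which
$pu_1+qu_2$ increases by $p$ modulo $p+q$, and so takes every value
periodically. Hence for $L<p+q$ all components are finite. By
Corollary~\ref{cor:finite}, the rank is infinite exactly when \eqref{eq:bad}
holds for some pair.

The two generators of $I$ have no common factor: neither is divisible by a
variable, and their zeros in the torus have codimension two. By
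Theorem~\ref{thm:ci}, the rank takes only one finite value. By
\cite[Theorem 2.5]{DMS}, its generic value is
$d_1d_2-\sum\min(|b_{i1}b_{j2}|,|b_{j1}b_{i2}|)$, summed over dependent pairs
in opposite open quadrants. This is the stated number.
\end{proof}

\section{Horn systems of doubly exponential rank}\label{sec:growth}

Fix $d\ge8$ and $k\ge1$, and put $M_0=d-1$ and $M_i=(M_{i-1}+1)^2$. Then
$M_k\ge d^{\,2^k}$. We build a graph with $M_k$ components, redescribe it by
linearly independent moves, and then encode it in a matrix.

A \emph{machine} has \emph{registers}, which take finitely many values, and
\emph{counters}, which take values in intervals of integers. A \emph{state}
assigns a value to each. A \emph{rule} replaces prescribed values of some
registers by prescribed values, and adds a fixed integer to at most one
counter. In the \emph{state graph}, two states are joined by an undirected edge
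if a rule carries one to the other.

Our machine is built in levels. Each level $i\le k$ has two distinguished
changes of its registers, called its \emph{tick} and its \emph{reset}. These
are not rules, but they occur as parts of the rules of the next level.

Level $0$ has registers $(\epsilon,\sigma_0)\in\{-,0,+\}\times\{\sP,\sQ,\sR\}$
and a counter $X_0\in[0,d-2]$. Its tick is $(0,\sP)\to(0,\sQ)$ and its reset is
$(+,\sQ)\to(+,\sR)$. Its rules are:
\begin{itemize}
\item $(0,\sQ)\to(0,\sP)$, adding $1$ to $X_0$;
\item add $1$ to $X_0$, if $(\epsilon,\sigma_0)$ is neither $(0,\sP)$ nor $(0,\sQ)$;
\item $(-,\sP)\to(0,\sP)$, $(0,\sQ)\to(+,\sQ)$, $(-,\sR)\to(0,\sR)$ and
$(0,\sR)\to(+,\sR)$, each subtracting $d-2$ from $X_0$;
\item $(-,\sP)\to(-,\sQ)$, $(-,\sQ)\to(-,\sR)$ and $(+,\sP)\to(+,\sQ)$.
\end{itemize}

For $1\le i\le k$, level $i$ has a register
$\sigma_i\in\{\sL,\sS,\sP,\sQ,\sS',\sR\}$ and a counter $X_i\in[0,M_{i-1}]$.
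Its tick is $\sP\to\sQ$ and its reset is $\sR\to\sL$. Its rules are the
following, where a number over an arrow is added to $X_i$:
\[
\begin{array}{ll}
\text{with the tick of level $i-1$:}&
\sL\to\sL,\ \ \sR\to\sR,\ \ \sQ\to\sP,\ \
\sS\xrightarrow{-1}\sS,\ \ \sS'\xrightarrow{-1}\sS';\\[2pt]
\text{with the reset of level $i-1$:}&
\sL\to\sS,\ \ \sS\to\sP,\ \ \sQ\xrightarrow{+1}\sP,\ \
\sQ\to\sS',\ \ \sS'\to\sR;\\[2pt]
\text{alone:}&\sL\xrightarrow{+1}\sL,\ \ \sR\xrightarrow{+1}\sR.
\end{array}
\]

\begin{lemma}\label{lem:clock}
The components of the state graph of levels $0,\dots,i$ can be numbered
$0,\dots,M_i$ in such a way that every tick of level $i$ raises the number by
one, each number below $M_i$ admits a tick, and every reset leads from $M_i$
to $0$.
\end{lemma}

\begin{proof}
For $i=0$, component $0$ consists of $(0,\sP,0)$ and the states with
$\epsilon=-$ or $\sigma_0=\sR$. For $1\le h\le d-2$, component $h$ is
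$\{(0,\sQ,h-1),(0,\sP,h)\}$. The remaining states form component $d-1$.

For $i\ge1$ put $M=M_{i-1}$, and contract the components of the lower levels.
This leaves triples $(\sigma_i,h,X)$ with $0\le h,X\le M$. Those with
$\sigma_i=\sL$ are connected, and so are those with $\sigma_i=\sR$. Give
$(\sP,h,X)$ the number $h+(M+1)X$, and give $(\sQ,h,X)$ the next number. The
two rules $\sQ\to\sP$ join exactly the triples with equal numbers.

The triples with $\sigma_i=\sS$ fall into diagonals $h+X=t$. Such a diagonal is
joined to $\sL$ if $t\le M$, and to $(\sP,0,t-M)$ if $t\ge M$. So the only
connection they create is between $\sL$ and $(\sP,0,0)$. Likewise a diagonal of
$\sS'$ is joined to $(\sQ,M,t)$ if $t\le M$, and to $\sR$ if $t\ge M$. This
connects $\sR$ with $(\sQ,M,M)$ only. The lemma follows.
\end{proof}

Finally, level $k+1$ has no register, a counter $Z=X_{k+1}\in\Z$, and two
rules: the tick of level $k$, adding $1$ to $Z$, and the reset of level $k$.
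After contraction, the edges join $(h,Z)$ to $(h+1,Z+1)$, and $(M_k,Z)$ to
$(0,Z)$. The state graph therefore has these properties:
\begin{itemize}
\item[(P1)] it has $M_k$ components, permuted cyclically by $Z\mapsto Z+1$;
\item[(P2)] from every state there is a path along which $Z$ is nondecreasing
and unbounded, and one along which $Z$ is nonincreasing and unbounded.
\end{itemize}

We encode states by vectors. A register gets one variable for each of its
values, and a counter gets two variables $X_i,\bar X_i$. We call these
variables \emph{basic}, and those of one register or counter a \emph{group}. In
a state, each group has a fixed \emph{total}: $1$ for a register, the largest
value for a bounded counter, and $0$ for $\{Z,\bar Z\}$. The states are the
integer vectors with these totals that are nonnegative outside $\{Z,\bar Z\}$.

\begin{lemma}\label{lem:moves}
There is a machine with the same counters, satisfying {\rm(P1)} and {\rm(P2)},
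whose edges are given by $O(k)$ moves $\alpha$ with the following properties.
\begin{enumerate}
\item Each move adds a fixed vector, which changes one register, and changes at
most one counter, by at most $d-2$. These vectors are linearly independent.
\item An edge in direction $\alpha$ is present exactly when the joint value of
certain other registers lies in a set $\cG_\alpha$. The number of these
registers is between $2$ and $8$, and $|\cG_\alpha|=O(1)$.
\end{enumerate}
The implied constants are absolute.
\end{lemma}

\begin{proof}
Split the rules into cases, so that a rule of level $i$ prescribes all the
registers of levels $i-1$ and $i$. Reverse the rules that subtract $1$. Add two
binary registers $\beta_i,\beta_i'$ for each level, and a \emph{master}
register whose values are ``idle'' and the rules. The moves are:
\begin{itemize}
\item the changes of the master from idle to a rule;
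\item the changes of any other register between consecutive values, where
$-\to0$ and $0\to+$ also subtract $d-2$ from $X_0$;
\item for each $i$, a \emph{counting} move, which changes $\beta_i$ from $0$ to
$1$ and adds $1$ to $X_i$.
\end{itemize}
Their vectors are independent, as one sees by looking first at the registers
and then at the counters.

To a rule $\rho$ of level $i$ we attach a path of moves, through joint values
of $\beta_i,\beta_i'$ and the registers prescribed by $\rho$. It starts at the
initial values of $\rho$, with $\beta_i=\beta_i'=0$. It raises $\beta_i$, by
the counting move if and only if $\rho$ adds $1$ to $X_i$. It raises
$\beta_i'$, and takes the registers directly to their final values. Then it
lowers $\beta_i$, without counting, and lowers $\beta_i'$. The interior
vertices of the path are distinct from each other and from its ends, and at
most one step changes a counter.

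When the master is at $\rho$, we allow the steps of this path. The master may
pass between idle and $\rho$ except at the interior vertices of the path. When
it is idle, we allow the noncounting moves of all $\beta_i,\beta_i'$. Nothing
else is allowed. Since each register other than the master occurs in the paths
of at most two levels, (2) holds. The largest case is $\sigma_1$, whose moves
depend on the master, $\epsilon,\sigma_0,\sigma_2$ and four binary registers.

From an interior vertex one can reach an end of the path without changing a
counter. So every state is connected to an idle state with the same $Z$. Two
idle states joined through states with master $\rho$ differ by applications of
$\rho$, and every application of $\rho$ arises in this way. Hence (P1) and (P2)
are inherited.
\end{proof}

We now define a matrix $B^\circ$. Write the move $\alpha$ as the replacement of
a monomial $U_\alpha$ by a coprime monomial $U_\alpha'$; both have the same
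degree, at most $d-1$. View each $g\in\cG_\alpha$ as a squarefree monomial. The
rows of $B^\circ$ are indexed by the basic variables and by new variables
$N_\alpha$, $N_\alpha'$ and $t_{\alpha,g}$. Its columns are the exponent
vectors of the replacements
\begin{equation}\label{eq:cols}
g\to N_\alpha t_{\alpha,g}\quad(g\in\cG_\alpha),\qquad
N_\alpha U_\alpha\to N_\alpha'U_\alpha',\qquad N_\alpha'\to N_\alpha .
\end{equation}
There are $O(k)$ columns. They are independent: look first at the rows
$t_{\alpha,g}$, and then at the basic rows. An allowed move $\alpha$ is
simulated by applying the three replacements in order and undoing the first.

Put $\tau_\alpha=\sum_gt_{\alpha,g}$. The columns preserve the following laws:
\begin{itemize}
\item[(L1)] $N_\alpha+N_\alpha'=\tau_\alpha$ for each $\alpha$;
\item[(L2)] the sum of the variables of a group, plus the sum of the
$\tau_\alpha$ for which $\cG_\alpha$ involves that group, equals its total.
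\end{itemize}
Let $\cX$ be the set of integer vectors satisfying these laws. We regard states
as elements of $\cX$ whose new variables vanish. Let $\cX_J$ be the graph on
$\{x\in\cX:x_J\ge0\}$ with edges given by the columns. Let $c^\circ$ be a state
with $Z=0$.

\begin{lemma}\label{lem:noandean}
If $J$ does not contain both $Z$ and $\bar Z$, then the graph $G_J$ of
$(B^\circ,c^\circ)$ has no Andean component.
\end{lemma}

\begin{proof}
Let $C$ be a component with $\ell_J(C)$ finite. Then
\begin{itemize}
\item[$(*)$] if one side of a replacement \eqref{eq:cols} has no variable in
$J$, neither has the other,
\end{itemize}
since otherwise the replacement or its inverse could be repeated to make
$\ell_J$ unbounded. In particular $N_\alpha\in J$ if and only if
$N_\alpha'\in J$.

Take $s\in C$. The complex vector $\ell(s)$ satisfies both laws. We change its
coordinates outside $J$ to obtain $x\in\cX$. First choose integer values for
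the new variables outside $J$ so that (L1) holds. Then do the same for (L2) in
each group not contained in $J$. Suppose that a group is contained in $J$ and
that $\cG_\alpha$ involves it. By $(*)$, either $N_\alpha,N_\alpha'\in J$ or
all $t_{\alpha,g}\in J$. So $\tau_\alpha$ was not changed, and (L2) holds for
this group too.

The map $s+u\mapsto x+B^\circ u$ identifies $C$ with a component of $\cX_J$.
The group $\ker_\Z B^\circ_J$ permutes the components of $\cX_J$, so it is
enough to prove that there are finitely many of them.

Start from any vertex of $\cX_J$. By $(*)$, we can use the last replacement to
make $N_\alpha'=0$. If $N_\alpha>0$, some $t_{\alpha,g}$ is positive, and we
undo the first replacement. If $N_\alpha<0$, some $t_{\alpha,g}$ is negative.
Then neither variable is in $J$, and by $(*)$ we may apply the first
replacement. In this way we reach a vertex $x$ with all
$N_\alpha=N_\alpha'=\tau_\alpha=0$.

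The groups of $x$ now have the correct totals. So there is a state $p$ with the
same $Z$ and $\bar Z$, and with $p_j\le\max(x_j,0)$ for the other basic
variables. Since $(x-p)_J\ge0$, a path of the machine from $p$ to $p'$ yields a
path in $\cX_J$ from $x$ to $x+p'-p$, provided that it respects any sign
condition on $Z$ or $\bar Z$. If one of these two variables were in $J$, then
by (P2) it would be unbounded on every component, including $C$. So neither is
in $J$. By (P1), we may then prescribe $p'$ freely apart from $Z$ and $\bar Z$.

If $x_j<0$ for a basic variable other than $Z,\bar Z$, obtain $p'$ from $p$ by
moving one unit of the same group to $j$. This raises $x_j$ and lowers a
positive coordinate by one. By repetition, the basic part of $x$ becomes a
state. If now $t_{\alpha,g}>0>t_{\alpha,g'}$, move to a state in which the
registers have the values $g'$. Apply the first replacement for $g'$, and undo
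it for $g$. The basic part is again a state, and $\sum|t_{\alpha,g}|$ has
decreased. So every vertex is connected to a state, and $\cX_J$ has at most
$M_k$ components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Form $B$ from $B^\circ$ by appending $\deg g-2$ copies of each row
$t_{\alpha,g}$. Then $B$ is nonconfluent, has $O(k)$ columns, and gives orders
at most $\max(8,d)=d$. Call the copies and the row $\bar Z$ \emph{special}.
Give them parameters which, together with $1$, are linearly independent over
$\Q$. On the other rows put $c=c^\circ$.

If $G_J\ne\emptyset$, then $\lambda\cdot c\in\Q$ for every rational
$\lambda\in\Rel(J)$. So no relation among the rows in $J$ involves a special
row. Hence $J$ contains at most one copy of each row of $B^\circ$, and does not
contain both $Z$ and $\bar Z$. Moreover, a translation of $\C^m$ changes the
parameters of the special rows in $J$ to their values in $c^\circ$, and fixes
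those of the other rows in $J$. Thus $G_J$ is a translate of a graph covered by
Lemma~\ref{lem:noandean}. By Corollary~\ref{cor:finite}, the rank is finite.

Now let $J$ consist of all the rows that are not special. For $x\in\cX_J$, let
$\pi(x)$ be the basic part of $x$ plus $\sum t_{\alpha,g}\,g$, each $g$ being
read as its exponent vector. By (L2), $\pi(x)$ is a state. The first and last
replacements in \eqref{eq:cols} do not change it. The middle one requires
$N_\alpha\ge1$, so some $t_{\alpha,g}\ge1$ by (L1), and it changes $\pi(x)$ by
an allowed move. By (P1), the $M_k$ states obtained from $c^\circ$ by setting
$Z=0,\dots,M_k-1$ lie in distinct components of $\cX_J$.

Subtracting the simulations of the two moves of $\beta_{k+1}$ gives
$u_0\in\Z^m$ with $B^\circ u_0=e_Z-e_{\bar Z}$. So the points
$0,u_0,\dots,(M_k-1)u_0$ lie in distinct components of $G_J$. On $\cX_J$ we
have $Z\ge0$, and all variables other than $Z,\bar Z$ are bounded. Each of
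these components is therefore contained in finitely many rays $s+\N u_0$.
Choose $w$ with $w\cdot u_0>0$. Then they are cells, and Lemma~\ref{lem:lower}
and Theorem~\ref{thm:main} give
$\rank\Horn(B,c)\ge M_k\ge d^{\,2^k}$.
\end{proof}

The constant $\kappa$ produced by this proof is large. We have not determined
the best one, nor the exact maximum of the finite ranks for any $m\ge3$.

\begin{thebibliography}{DMM2}

\bibitem[Ber]{Ber} C. Berkesch, \emph{The rank of a hypergeometric system},
Compos. Math. 147 (2011), 284--318.

\bibitem[BMW1]{BMW1} C. Berkesch, L. F. Matusevich and U. Walther,
\emph{Torus equivariant $D$-modules and hypergeometric systems}, arXiv:1308.5901.

\bibitem[BMW2]{BMW2} C. Berkesch, L. F. Matusevich and U. Walther,
\emph{On normalized Horn systems}, arXiv:1806.03355.

\bibitem[DMM]{DMM} A. Dickenstein, L. F. Matusevich and E. Miller,
\emph{Binomial $D$-modules}, Duke Math. J. 151 (2010), 385--429.

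\bibitem[DMM2]{DMM2} A. Dickenstein, L. F. Matusevich and E. Miller,
\emph{Combinatorics of binomial primary decomposition}, Math. Z. 264 (2010),
745--763.

\bibitem[DMS]{DMS} A. Dickenstein, L. F. Matusevich and T. Sadykov,
\emph{Bivariate hypergeometric $D$-modules}, Adv. Math. 196 (2005), 78--123;
arXiv:math/0310003.

\bibitem[FS]{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric
varieties}, Topology 36 (1997), 335--353.

\bibitem[Gri]{Gri} D. Grigoriev, \emph{Weak B\'ezout inequality for
$D$-modules}, J. Complexity 21 (2005), 532--542.

\bibitem[Lip]{Lip} R. J. Lipton, \emph{The reachability problem requires
exponential space}, Research Report 62, Yale University, 1976.

\bibitem[MMW]{MMW} L. F. Matusevich, E. Miller and U. Walther,
\emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. 18
(2005), 919--941.

\bibitem[MM]{MM} E. W. Mayr and A. R. Meyer, \emph{The complexity of the word
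problems for commutative semigroups and polynomial ideals}, Adv. Math. 46
(1982), 305--329.

\bibitem[Oku]{Oku} G. Okuyama, \emph{Finite directional coefficient modules
over Euler fibers of $A$-hypergeometric systems}, arXiv:2609.02449.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[SST]{SST} M. Saito, B. Sturmfels and N. Takayama, \emph{Gr\"obner
Deformations of Hypergeometric Differential Equations}, Springer, 2000.

\bibitem[Sti]{Sti} J. Stienstra, \emph{Resonant hypergeometric systems and
mirror symmetry}, arXiv:alg-geom/9711002.

\end{thebibliography}
\end{document}
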